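\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremMain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Braid}{\mathfrak{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SKh}{\mathrm{SKh}}
\newcommand{\CKh}{\mathrm{CKh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\wrap}{\mathrm{wrap}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\br}[1]{[\![#1]\!]}

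\title[SKh and curves]{Sutured Khovanov homology, Hochschild homology, and immersed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov--Seidel computed their categorical braid action by intersecting arcs in a punctured disk. We extend this description from braids to arbitrary tangles. Every tangle with $n-2$ lower and $n$ upper endpoints determines a collection of immersed curves in the $n$--punctured disk, and the sutured Khovanov homology of any annular link, in the top filtration grading allowed by its wrapping number, is the Floer homology of two such collections whenever that number is positive. This group vanishes only when the curves can be pulled apart.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{APS}, Asaeda--Przytycki--Sikora adapted Khovanov's link homology \cite{Kh} to thickened surfaces. For a link $L$ in the thickened annulus $A\times I$, the result is the \emph{sutured annular Khovanov homology} $\SKh(L)=\bigoplus_f\SKh(L;f)$, where $f$ is the filtration grading of \cite{Rob}. Auroux--Grigsby--Wehrli \cite{AGW} identified the next-to-top summand of this invariant, for a closed braid, with the Hochschild homology of a Khovanov--Seidel bimodule over the quiver algebra $A_m$. Beliakova--Putyra--Wehrli \cite{BPW} later extended the identification to all tangles and all filtration gradings.

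The algebra $A_m$ is useful largely because it comes with pictures. Khovanov--Seidel \cite{KS} showed that a braid carries a projective $A_m$--module to a complex encoded by an embedded arc, and that morphisms between such complexes are counted by geometric intersection numbers. Their argument uses the invertibility of braids. For tangles with four ends, Kotelskiy--Watson--Zibrowius \cite{KWZ} found a description by immersed curves that needs no invertibility, and they raised the problem of understanding Bar-Natan's complexes when there are more ends.

Our purpose is to give a common generalization of these two descriptions. Let $T_1,T_2$ be tangles with $n-2$ lower and $n$ upper endpoints, where $n\geq3$. They may have any number of turnbacks and closed components. For $\beta\in\Braid_n$, let $L_\beta$ be the annular closure of $T_1^*\beta T_2$, where $*$ denotes reflection in a horizontal plane. With coefficients in $\F:=\Z/2\Z$, we prove:

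\begin{theoremMain}
Each such tangle $T$ determines a multicurve $\gamma(T)$ and a closed multicurve $\hg(T)$ in the $n$--punctured disk, on which $\Braid_n$ acts by mapping classes, and
\[
\SKh(L_\beta;n-2)\cong HF\bigl(\hg(T_1),\,\beta\,\gamma(T_2)\bigr).
\]
This group is zero if and only if $\hg(T_1)$ and $\beta\,\hg(T_2)$ have geometric intersection number zero.
\end{theoremMain}

The full statement, which includes a Hochschild description and a formula for the dimension, is in Section \ref{sec:main}. When $T_1$ and $T_2$ are single cups we recover the intersection formula of \cite{KS}, and when $n=3$ we recover the curves of \cite{KWZ}. Every annular link of wrapping number $w\geq 1$ has the form $L_\beta$ with $n=w+2$. The theorem therefore applies to the group at issue in the following conjecture of Grigsby (see \cite{Mar}), which we state over $\F$.

\begin{conjecture}\label{conj}
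If $L\subset A\times I$ has wrapping number $w$, then $\SKh(L;w)\neq0$.
\end{conjecture}

The decategorified conjecture of Hoste--Przytycki \cite{HP} was recently disproved by Ren \cite{Ren}, using arcs from Bigelow's work on the Burau representation whose intersection points cancel algebraically. Theorem \ref{thm:main} says that no such cancellation can occur in homology across a disk with $w+2$ punctures, however complicated the tangles on its two sides. In Theorem \ref{thm:wrap} we deduce that if $\SKh(L_\beta;w)\ne0$ for one $\beta$, then it is nonzero for every $\beta$ except those that separate two fixed subsurfaces. In a family obtained by twisting about a curve in the disk, the group vanishes for at most one member or for all of them. Under pseudo-Anosov regluing, its dimension grows like the powers of the dilatation.

We do not prove Conjecture \ref{conj}. What is missing is a proof that disjointness of the curves forces $L$ to have a smaller meridional disk. Nor do we classify Bar-Natan's complexes in full when $n>3$: the curves record exactly the part of the complex with the maximal number of through-strands.

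Our one new algebraic input is that this part of Bar-Natan's category is a nodal algebra $\cN$ (Proposition \ref{prop:nodal}), and that the braid action on it is geometric. For $n=3$ both facts are in \cite{KWZ}, whose strategy we follow. Complexes over nodal algebras were classified by Burban--Drozd \cite{BD}, and in terms of curves in \cite{HKK,KWZ}. We quote those results. That $A_m$ is a quotient of an algebra of this kind, arising in bordered knot Floer homology, was observed by Manion \cite{Man}. Earlier progress on Conjecture \ref{conj} comes from Floer homology \cite{GW,XZ} and from explicit generators \cite{Mar}.

\section{Topological preliminaries}\label{sec:top}

Fix $n\geq3$, and set $w:=n-2$ and $m:=n-1$. Let $D\subset\mathbb C$ be the unit disk, and let $D_n$ be the complement in $D$ of $n$ real points $p_1<\dots<p_n$.

A \emph{$(k,n)$--tangle} is a tangle in $D\times I$ with $k$ standard endpoints on $D\times\{0\}$ and $n$ on $D\times\{1\}$. We write $T'T$ for $T'$ stacked on top of $T$, and $T^*$ for the image of $T$ under $t\mapsto1-t$. The trivial $(w,w)$--tangle is $1_w$. For $1\le i\le m$, the crossingless $(w,n)$--tangle with $w$ through-strands and a cup joining upper endpoints $i$ and $i+1$ is $c_i$. A crossingless tangle is \emph{thin} if one of its arcs joins two lower endpoints. In that case, some arc joins two adjacent lower endpoints. Every crossingless $(w,n)$--tangle is either thin or a union of some $c_i$ with circles.

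The \emph{wrapping number} $\wrap(L)$ of an annular link is the least number of points in which it meets a transverse meridional disk. If $\wrap(L)=w\ge1$, a finger move on a parallel copy of a minimal disk gives a disjoint disk with $w+2$ punctures. Cutting along the two disks presents $L$ as the closure of $T_1^*T_2$ for $(w,n)$--tangles $T_1,T_2$.

\begin{definition}
A \emph{curve} in $D_n$ is a homotopy class of one of two kinds: an essential immersed arc with both ends at punctures, or a primitive essential immersed circle. A \emph{multicurve} is a finite set of distinct curves, each carrying a local system of finite-dimensional $\F$--vector spaces. It is \emph{closed} if it contains no arcs.
\end{definition}

For closed multicurves, $i(\gamma,\gamma')$ denotes the sum of the geometric intersection numbers of their components, weighted by the ranks of the local systems. A curve meets a parallel copy of itself twice for each of its double points, so $i(x,x)>0$ unless $x$ is simple.

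Replace the punctures by geodesic boundary components of a hyperbolic metric. Let $\gamma$ be a closed multicurve with no simple component. Its \emph{support} $F(\gamma)$ is a regular neighborhood of its geodesic representative, together with all complementary disks and peripheral annuli. Every loop in $F(\gamma)$ is homotopic into the geodesic representative. For two such multicurves, $i(\gamma,\gamma')=0$ exactly when their geodesic representatives are disjoint, which happens exactly when their supports can be isotoped apart.

\begin{lemma}\label{lem:twist}
Let $\gamma,\gamma'$ be closed multicurves with no simple components, and let $\tau_c$ be the Dehn twist about a simple closed curve $c$ that has positive intersection number with both. Then $i(\gamma,\tau_c^k\gamma')=0$ for at most one $k\in\Z$.
\end{lemma}

\begin{proof}
Either $c$ crosses $\partial F(\gamma)$ essentially, or it is isotopic to a nonperipheral curve in $F(\gamma)$. In both cases $F(\gamma)$ contains a simple closed curve $x$ with $i(x,c)>0$. Choose $x'\subset F(\gamma')$ in the same way. If $i(\gamma,\tau_c^k\gamma')=0$, then $i(x,\tau_c^kx')=0$.

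For simple closed curves $a,b$, we have
\[
\bigl|\,i(\tau_c^ja,b)-|j|\,i(c,a)\,i(c,b)\,\bigr|\le i(a,b)
\]
by \cite[Prop.~3.4]{FM}. Taking $a=\tau_c^kx'$ and $b=x$ gives $i(x,\tau_c^{k+j}x')>0$ for every $j\neq0$.
\end{proof}

\section{Algebraic preliminaries}\label{sec:alg}

\begin{definition}
Let $\cN$ be the $\F$--linear category with objects $P_1,\dots,P_m$, generated by morphisms
\[
s_i\colon P_i\to P_{i+1},\qquad t_i\colon P_{i+1}\to P_i\qquad(1\le i<m),\qquad u\in\End(P_1),\qquad v\in\End(P_m),
\]
subject to the relations
\[
s_{i+1}s_i=t_it_{i+1}=0,\qquad s_1u=ut_1=0,\qquad vs_{m-1}=t_{m-1}v=0.
\]
All morphisms have homological degree $0$. The quantum degree of $s_i$ and $t_i$ is $-1$, and that of $u$ and $v$ is $-2$.
\end{definition}

Set $u_1:=u$, $v_m:=v$, $u_{i+1}:=s_it_i$ and $v_i:=t_is_i$. Since the relations are monomial, the nonzero paths form a basis. Thus
\begin{equation}\label{eq:homs}
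\End(P_i)=\F[u_i,v_i]/(u_iv_i),\qquad \Hom(P_i,P_{i+1})=s_i\,\F[v_i],\qquad \Hom(P_{i+1},P_i)=\F[v_i]\,t_i,
\end{equation}
and $\Hom(P_i,P_j)=0$ if $|i-j|\ge2$.

The elements $U_p:=v_{p-1}+u_p$ $(1\le p\le n)$, with undefined terms omitted, are central. So is $H:=\sum_pU_p$. The $\F[H]$--module $\Hom(P_i,P_j)$ is free of rank $2$, $1$ or $0$, according as $|i-j|$ is $0$, $1$ or larger. Setting $H=0$ identifies $u_i$ with $v_i$. Hence $\cN/H$ is the category of projective modules $P_1,\dots,P_m$ over the Khovanov--Seidel algebra $A_m$, with the negative path length grading of \cite{AGW}.

\begin{notation}
A \emph{complex} is a bounded complex of finite direct sums of shifted copies of the $P_i$. The complex of all morphisms between two complexes is $\Mor(X,Y)$. We write $\widehat X$ for the mapping cone of $H\colon X\to X$.
\end{notation}

We now recall how curves give complexes. For $1\le i\le m$, let $b_i$ be the segment from $p_i$ to $p_{i+1}$, and let $a_i$ be the vertical chord through its midpoint. The chords cut $D_n$ into $n$ faces, each containing one puncture. Draw $s_i$ as a path from $a_i$ to $a_{i+1}$ below $p_{i+1}$, and $t_i$ as the return path above $p_{i+1}$. Draw $u$ and $v$ as counterclockwise loops around $p_1$ and $p_n$.

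Put a curve in minimal position with respect to the chords. Each of its intersections with $a_i$ contributes a copy of $P_i$, tensored with the fiber of the local system. Each segment joining two such intersections, traversed counterclockwise around the puncture in its face, is homotopic to a nonzero path in $\cN$. That path, tensored with parallel transport, is a component of the differential. A \emph{bigrading} of a multicurve $\gamma$ is a choice of shifts making the result a bigraded complex, which we denote $X_\gamma$. For example, $X_{b_i}=P_i$.

\begin{theorem}[\cite{HKK,KWZ}]\label{thm:known}\
\begin{enumerate}
\item Every bigraded complex is homotopy equivalent to $X_\gamma$ for a unique bigraded multicurve $\gamma$. The underlying ungraded multicurve is already determined by the homotopy type of the complex with its quantum grading forgotten.
\item $H_*\Mor(X_\gamma,X_{\gamma'})$ is the wrapped Floer homology $HF(\gamma,\gamma')$. If $\gamma$ and $\gamma'$ are closed, then $\dim HF(\gamma,\gamma')\geq i(\gamma,\gamma')$, with equality if they have no underlying curve in common.
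\item Each mapping class $\beta\in\Braid_n$ induces an $A_\infty$ autoequivalence $\Phi_\beta$ of the category of homologically graded complexes. It takes $X_\gamma$ to $X_{\beta\gamma}$, up to shifts of summands.
\end{enumerate}
\end{theorem}

The bigraded classification and part (2) are \cite[Thm.~1.5]{KWZ}, which is proved there for general parametrized surfaces. The singly graded classification and part (3) come from \cite[Sec.~3 and Thm.~4.3]{HKK}. To apply \cite{HKK}, replace each puncture by a fully marked boundary circle and mark one interval on $\partial D$. Then $\cN$ is the full subcategory of the Fukaya category on the arcs $b_i$. The line field that places $\cN$ in degree zero has the same winding number around every puncture, so $\Braid_n$ preserves its homotopy class.

\begin{lemma}\label{lem:shape}\
\begin{enumerate}
\item A bigraded multicurve has no simple closed component.
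\item For every bigraded complex $X$, the multicurve of $\widehat X$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The drawing of $\cN$ is a deformation retract of $D_n$. The quantum degree therefore defines a homomorphism $H_1(D_n)\to\Z$, which sends the counterclockwise loop around each puncture to $-2$. It must vanish on a bigraded closed curve. On a simple closed curve enclosing $k\geq1$ punctures, its value is $\pm2k$.

(2) Multiplication by $H$ is null-homotopic on $\widehat X$, and hence on each of its summands. Suppose that a summand is given by an arc with an end at the $p$th puncture, and invert $U_p$. The objects $P_i$ with $i\neq p-1,p$ become zero, as do all paths in the other faces. The paths in the $p$th face become isomorphisms. The segments in that face thus cancel the surviving generators in pairs, except for those at the ends of the arc. So the localized summand is not contractible. But $H$ acts on it as the unit $U_p$, a contradiction.
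\end{proof}

We will also need to recognize an autoequivalence from its effect on objects.

\begin{lemma}\label{lem:rigid}
Let $\Psi$ be an $A_\infty$ autoequivalence of the category of homologically graded complexes. If each $\Psi(P_i)$ is homotopy equivalent to a shift of $P_i$, then $\Psi$ is isomorphic to a shift functor.
\end{lemma}

\begin{proof}
The space $\Hom(P_i,P_{i+1})$ is nonzero and concentrated in homological degree $0$, so all the shifts agree. We may assume that they are zero. After replacing $\Psi$ by an isomorphic functor, it restricts to an $A_\infty$ endofunctor of $\cN$ that fixes objects. Its higher components vanish for degree reasons, so it is an automorphism of $\cN$.

The only unit of a polynomial ring over $\F$ is $1$. By \eqref{eq:homs}, $s_i$ is therefore the unique generator of $\Hom(P_i,P_{i+1})$ as an $\End(P_i)$--module. Hence $s_i$ is fixed, and likewise $t_i$. Next, $u$ is the unique generator of the ideal $\{z\in\End(P_1)\mid s_1z=0\}=u\,\F[u]$. Hence $u$ is fixed, and likewise $v$. So $\Psi$ restricts to the identity on $\cN$. The lemma follows, since the $P_i$ generate.
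\end{proof}

\section{Sutured annular Khovanov homology and Bar-Natan complexes}

\subsection{Sutured annular Khovanov homology}\label{sec:SKh}
We use the description in \cite[Sec.~2]{Rob}. A generator of the chain complex $\CKh(L)$ is a complete resolution of an annular diagram of $L$, with a label $v_\pm$ on each nontrivial circle and a label $w_\pm$ on each trivial one. Its filtration grading $f$ is the number of labels $v_+$ minus the number of labels $v_-$. The homology of the part of Khovanov's differential that preserves $f$ is $\SKh(L)$. In particular, $\SKh(L;f)=0$ when $f>\wrap(L)$.

Suppose that $L$ is the closure of a $(w,w)$--tangle, and consider the grading $f=w$. A thin resolution closes up with fewer than $w$ nontrivial circles, so it contributes nothing. A resolution consisting of $1_w$ and $\ell$ circles contributes $(\F[x]/x^2)^{\otimes\ell}$, where $w_+=1$, $w_-=x$, and all nontrivial circles are labeled $v_+$. The edge maps between such resolutions are:
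\begin{itemize}
\item Khovanov's multiplication and comultiplication, if only trivial circles are involved;
\item $w_+\mapsto1$ and $w_-\mapsto0$, if a circle merges with a through-strand;
\item $1\mapsto w_-$, if a circle splits off from a through-strand.
\end{itemize}

\subsection{Bar-Natan complexes}\label{sec:BN}
Let $\Cob(k,n)$ be the additive, $\F[H]$--linear category of crossingless $(k,n)$--tangles and dotted cobordisms \cite{BN}, with the following relations.
\begin{itemize}
\item An undotted sphere is $0$, and a once-dotted sphere is $1$.
\item Two dots on one component equal $H$ times one dot.
\item A tube equals its compression with a dot on one side, plus its compression with a dot on the other, plus $H$ times its undotted compression.
\end{itemize}
A circle is isomorphic to two shifted copies of the empty tangle. If $a$ and $b$ have no circles, then $\Hom(a,b)$ has an $\F[H]$--basis consisting of the unions of disks bounded by $a\cup b$, with at most one dot on each disk. A tangle $T$ has a complex $\br T$ over $\Cob(k,n)$. Up to homotopy equivalence and an overall shift, $\br T$ is an invariant of $T$, and it is compatible with stacking.

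Let $x_j$ be the operation of placing a dot on the sheet through the $j$th lower endpoint. It commutes with all morphisms.

\begin{definition}
Let $\cC$ be the quotient of $\Cob(w,n)$ by the ideal generated by $x_1$ and by all morphisms that factor through thin tangles.
\end{definition}

Every object of $\cC$ is isomorphic to a sum of shifted copies of the $c_i$.

\begin{proposition}\label{prop:nodal}
The full subcategory of $\cC$ on $c_1,\dots,c_m$ is isomorphic to $\cN$, as a graded $\F[H]$--linear category, by an isomorphism taking $c_i$ to $P_i$.
\end{proposition}

\begin{proof}
Set $\epsilon_j:=0$ for $j$ odd and $\epsilon_j:=H$ for $j$ even. The through-strands of $c_i$ at lower endpoints $j$ and $j+1$ can be joined by a saddle, whose target is thin. Following this saddle by its reverse gives a tube, which equals $x_j+x_{j+1}+H$. Since $x_1=0$ in $\cC$, we obtain
\begin{equation}\label{eq:dots}
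x_j=\epsilon_j\quad\text{in }\cC.
\end{equation}
We now compute $\Hom_{\cC}(c_i,c_j)$ in three cases.

\medskip
\noindent\textbf{Case 1: $i=j$.}
Let $y$ be a dot on the cup of $c_i$. The endomorphism ring of $c_i$ in $\Cob(w,n)$ is generated over $\F[H]$ by $x_1,\dots,x_w,y$, each subject only to the relation $z^2=Hz$. The substitution $x_k\mapsto\epsilon_k$ is therefore a ring homomorphism $\rho$ onto $R:=\F[H][y]/(y^2+Hy)$.

We claim that $\rho$ descends to $\cC$. It kills $x_1$. Suppose that $f$ factors through a thin tangle with an arc joining lower endpoints $k$ and $k+1$. Then $(x_k+x_{k+1})f=0$, so $H\rho(f)=0$. As $R$ is free over $\F[H]$, this gives $\rho(f)=0$, proving the claim. Together with \eqref{eq:dots}, the claim shows that $\End_{\cC}(c_i)=R$.

\medskip
\noindent\textbf{Case 2: $|i-j|=1$.}
Let $S_i\colon c_i\to c_{i+1}$ be the saddle and $\overline S_i$ its reverse. Every circle of $c_i\cup c_{i+1}$ contains a lower endpoint. By \eqref{eq:dots}, the two morphism spaces are therefore generated over $\F[H]$ by $S_i$ and $\overline S_i$. The tube relation gives
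\begin{equation}\label{eq:tubes}
\overline S_iS_i=y+\epsilon_{i+1}\in\End_{\cC}(c_i),\qquad S_i\overline S_i=y+\epsilon_{i+1}\in\End_{\cC}(c_{i+1}).
\end{equation}
These elements are not $\F[H]$--torsion, by Case 1. So both morphism spaces are free of rank one.

\medskip
\noindent\textbf{Case 3: $|i-j|\ge2$.}
Suppose that $j\geq i+2$; the other case is symmetric. Starting from $c_i$, perform the saddle between the through-strands at lower endpoints $i$ and $i+1$. The result is thin. A second saddle, between the new lower arc and the original cup, produces $c_{i+2}$. Continue with $S_{i+2},\dots,S_{j-1}$.

The composite joins $j-i+1$ sheets into one component by $j-i$ saddles, so it is the undotted union of disks bounded by $c_i\cup c_j$. All other basis elements are obtained from it by adding dots. Hence $\Hom_{\cC}(c_i,c_j)=0$.

\medskip
Now define a functor from $\cN$ by
\[
s_i\mapsto S_i,\qquad t_i\mapsto\overline S_i,\qquad u\mapsto y+\epsilon_1,\qquad v\mapsto y+\epsilon_n.
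\]
The relations $s_{i+1}s_i=t_it_{i+1}=0$ hold by Case 3. On $S_i$ and $\overline S_i$, both cups lie on the sheet through the $i$th lower endpoint, so $y$ acts as $\epsilon_i$. Since $\epsilon_{m-1}=\epsilon_n$, the other relations hold too.

By \eqref{eq:tubes}, $u_i\mapsto y+\epsilon_i$ and $v_i\mapsto y+\epsilon_{i+1}$. Thus $u_i+v_i\mapsto H$, and the functor is $\F[H]$--linear. It takes the $\F[H]$--bases $\{1,u_i\}$, $\{s_i\}$ and $\{t_i\}$ to bases, so it is an isomorphism.
\end{proof}

\begin{definition}
For a $(w,n)$--tangle $T$, let $X(T)$ be the complex over $\cN$ that corresponds to the image of $\br T$ in $\cC$. Let $\gamma(T)$ and $\hg(T)$ be the multicurves of $X(T)$ and $\widehat{X(T)}$. Let $\cM(T):=X(T)/H$, regarded as a complex of projective left $A_m$--modules, and let $\cM(T)^\vee$ be the dual complex of right modules.
\end{definition}

For example, $\gamma(c_i)=b_i$, and $\hg(c_i)$ is a figure-eight curve around the two ends of $b_i$. If $T$ meets some horizontal disk in fewer than $w$ points, then it has a diagram all of whose resolutions are thin, and both multicurves are empty.

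\section{Main Theorem}\label{sec:main}

In what follows,
\begin{itemize}
\item $T$, $T_1$ and $T_2$ are arbitrary $(n-2,n)$--tangles, with $n\ge3$;
\item $\sigma_i\in\Braid_n$ is the crossing whose $0$--resolution is the trivial braid, and it acts on $D_n$ by the counterclockwise half twist about $b_i$;
\item $L_\beta$ is the annular closure of $T_1^*\beta T_2$, for $\beta\in\Braid_n$.
\end{itemize}

\begin{theorem}\label{thm:main}
The multicurves $\gamma(T)$ and $\hg(T)$ are isotopy invariants of $T$. The second is closed and has no simple component. Moreover:
\begin{enumerate}
\item $\gamma(\beta T)=\beta\,\gamma(T)$ and $\hg(\beta T)=\beta\,\hg(T)$ as ungraded multicurves.
\item Up to overall shifts of the bigrading,
\[
\SKh(L_\beta;n-2)\;\cong\;HH\bigl(A_m,\ \cM(\beta T_2)\otimes_\F\cM(T_1)^\vee\bigr)\;\cong\;HF\bigl(\hg(T_1),\gamma(\beta T_2)\bigr).
\]
\item We have
\[
\dim\SKh(L_\beta;n-2)\;\ge\;\tfrac12\,i\bigl(\hg(T_1),\beta\,\hg(T_2)\bigr),
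\]
with equality if the two multicurves have no underlying curve in common. The left side is zero if and only if the right side is.
\end{enumerate}
\end{theorem}

\begin{proof}
Invariance follows from that of $\br T$ and from Theorem \ref{thm:known}(1). The assertion about the shape of $\hg(T)$ is Lemma \ref{lem:shape}. Part (1) is Proposition \ref{prop:braid} below.

Put $X_1:=X(T_1)$ and $X_2:=X(\beta T_2)$. Proposition \ref{prop:pair} gives
\[
\SKh(L_\beta;w)\cong H_*\bigl(\Mor(X_1,X_2)/H\bigr).
\]
The complex on the right is $\cM(T_1)^\vee\otimes_{A_m}\cM(\beta T_2)$. It is also the coinvariant quotient of the complex of projective bimodules $\cM(\beta T_2)\otimes_\F\cM(T_1)^\vee$, so it computes Hochschild homology, as in \cite{AGW}.

Next, $\Mor(X_1,X_2)$ is free over $\F[H]$. Its quotient by $H$ is therefore quasi-isomorphic to the cone of $H$ on it, which is $\Mor(\widehat X_1,X_2)$ up to a shift. Theorem \ref{thm:known}(2) completes the proof of (2).

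For (3), note that $H$ is null-homotopic on $\widehat X_1$. Hence the homology of $\Mor(\widehat X_1,\widehat X_2)$ consists of two copies of the homology of $\Mor(\widehat X_1,X_2)$. The inequality and the case of equality now follow from (1) and Theorem \ref{thm:known}(2).

Finally, suppose that the intersection number is zero. A common underlying curve would be nonsimple, and would contribute positively to it. So there is none, equality holds, and the homology vanishes.
\end{proof}

\begin{proposition}\label{prop:pair}
If $L$ is the annular closure of $T_1^*T_2$, then up to an overall shift there is a bigraded chain isomorphism
\[
\CKh(L;w)\cong\Mor\bigl(X(T_1),X(T_2)\bigr)/H.
\]
\end{proposition}

\begin{proof}
We compare both sides with a third cube of resolutions. For a crossingless $(w,w)$--tangle $d$, let $G(d)$ be the quotient of $\Hom(1_w,d)$ by the multiples of $H$ and $x_1$, and by the morphisms that factor through thin tangles. Then $G$ is a functor on $\Cob(w,w)$.

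\medskip
\noindent\underline{Comparison with sutured Khovanov homology.}
If $d$ is thin, then $G(d)=0$. The argument for \eqref{eq:dots} and Case 1 of Proposition \ref{prop:nodal}, with the cup omitted, shows that $G(1_w)=\F$. It also shows that a dot on any through-strand acts as zero.

If $d$ is $1_w$ together with $\ell$ circles, it follows that $G(d)=(\F[x]/x^2)^{\otimes\ell}$. Here $1$ and $x$ are represented by an undotted and a dotted disk. Saddles among the circles act by Khovanov's maps. Merging a circle with a through-strand sends $1\mapsto1$, and sends $x$ to a dot on that strand, which is zero. By the tube relation, splitting off a circle sends $1\mapsto x$. These are the maps of Section \ref{sec:SKh}. Hence
\[
\CKh(L;w)\cong G\bigl(\br{T_1^*T_2}\bigr).
\]

\medskip
\noindent\underline{Comparison with morphisms over $\cN$.}
For crossingless $(w,n)$--tangles $a$ and $b$, bending a cobordism along its upper vertical edges gives an isomorphism
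\[
\Hom(a,b)\cong\Hom(1_w,a^*b),
\]
up to a fixed quantum shift. It commutes with $H$ and $x_1$, and it is natural in $b$. It also converts precomposition with a saddle $a'\to a$ into the reflected saddle $a^*b\to a'^*b$.

If a morphism $a\to b$ factors through a thin tangle $c$, its image factors through the thin tangle $a^*c$. We therefore obtain a natural surjection
\begin{equation}\label{eq:bend}
\Hom_{\cC}(a,b)/H\longrightarrow G(a^*b).
\end{equation}
If $a$ or $b$ is thin, the source is zero, and hence so is the target. If $a=c_i$ and $b=c_j$, then $a^*b$ is $1_w$ with one circle, $1_w$, or thin, according as $|i-j|$ is $0$, $1$ or larger. By Proposition \ref{prop:nodal}, both sides then have dimension $2$, $1$ or $0$, respectively. Adding a circle to $a$ or $b$ doubles both dimensions. So \eqref{eq:bend} is always an isomorphism.

Reflection exchanges $0$-- and $1$--resolutions, so the cube of $T_1^*$ is the reflected cube of $T_1$ with its arrows reversed. The maps \eqref{eq:bend} thus assemble into a chain isomorphism from $\Mor(X(T_1),X(T_2))/H$ to $G(\br{T_1^*T_2})$.
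\end{proof}

\begin{proposition}\label{prop:braid}
For every $\beta\in\Braid_n$, we have $\gamma(\beta T)=\beta\,\gamma(T)$ and $\hg(\beta T)=\beta\,\hg(T)$.
\end{proposition}

\begin{proof}
It suffices to treat $\beta=\sigma_i$. Stacking a crossingless $(n,n)$--tangle on top commutes with $x_1$ and preserves thinness. So stacking $\br{\sigma_i}$ induces an $\F[H]$--linear dg endofunctor $\Sigma_i$ of complexes over $\cN$, with $X(\sigma_iT)\simeq\Sigma_iX(T)$. The same holds for the cones of $H$. The functor $\Sigma_i$ is an equivalence because $\br{\sigma_i^{\pm1}\sigma_i^{\mp1}}\simeq\br{1_n}$.

Up to a shift, $\br{\sigma_i}$ is the saddle $1_n\to e_i$, where $e_i=c_ic_i^*$ is the elementary Temperley--Lieb diagram. We compute $\Sigma_iP_j$.
\begin{itemize}
\item If $|i-j|\geq2$, then $e_ic_j$ is thin, so $\Sigma_iP_j=P_j$.
\item If $j=i$, then $\sigma_ic_i$ is isotopic to $c_i$, so $\Sigma_iP_i$ is homotopy equivalent to a shift of $P_i$.
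\item If $j=i+1$, then $\Sigma_iP_{i+1}=[\,t_i\colon P_{i+1}\to P_i\,]$. Its curve is the arc from $p_i$ to $p_{i+2}$ passing above $p_{i+1}$.
\item If $j=i-1$, then $\Sigma_iP_{i-1}=[\,s_{i-1}\colon P_{i-1}\to P_i\,]$. Its curve is the arc from $p_{i-1}$ to $p_{i+1}$ passing below $p_i$.
\end{itemize}
In each case the curve of $\Sigma_iP_j$ is the image of $b_j$ under the counterclockwise half twist about $b_i$. Hence $\Phi_{\sigma_i}^{-1}\Sigma_i$ takes each $P_j$ to a shift of itself, and by Lemma \ref{lem:rigid} it is a shift functor. The proposition now follows from parts (1) and (3) of Theorem \ref{thm:known}.
\end{proof}

\begin{remark}
Proposition \ref{prop:pair} involves only the complexes $\cM(T_j)$ over $A_m$. It is their lift to $\cN$, supplied by Bar-Natan's deformation parameter $H$, that makes Theorem \ref{thm:known} available.
\end{remark}

\section{The wrapping number conjecture}\label{sec:wrap}

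Fix $(w,n)$--tangles $T_1$ and $T_2$, where $n=w+2$, and put
\[
\hg_j:=\hg(T_j),\qquad d(\beta):=\dim\SKh(L_\beta;w).
\]
Each $L_\beta$ has wrapping number at most $w$. So whenever $d(\beta)>0$, the link $L_\beta$ has wrapping number exactly $w$ and satisfies Conjecture \ref{conj}.

\begin{theorem}\label{thm:wrap}
Suppose that $d(\beta_0)>0$ for some $\beta_0\in\Braid_n$, and let $\beta\in\Braid_n$.
\begin{enumerate}
\item There are nonempty subsurfaces $F_1,F_2\subset D_n$, depending only on $T_1$ and $T_2$ respectively, such that $d(\beta)=0$ if and only if $F_1$ and $\beta F_2$ can be isotoped apart.
\item Let $c\subset D_n$ be a simple closed curve, enclosing any number of punctures. Then either $d(\tau_c^k\beta)$ is independent of $k$, or it vanishes for at most one $k\in\Z$.
\item Let $\varphi\in\Braid_n$ be pseudo-Anosov, with dilatation $\lambda$ and measured laminations satisfying $\varphi\Lambda_\pm=\lambda^{\pm1}\Lambda_\pm$. Then
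\[
\lim_{N\to\infty}\frac{d(\varphi^N\beta)}{\lambda^N}=\frac{i(\hg_1,\Lambda_+)\;i(\beta\hg_2,\Lambda_-)}{2\,i(\Lambda_+,\Lambda_-)}>0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the hypothesis implies that $\hg_1$ and $\hg_2$ are nonempty. They have no simple components, and in particular no peripheral ones.

(1) Take $F_j:=F(\hg_j)$ and apply Theorem \ref{thm:main}(3).

(2) If $c$ has zero intersection number with $\hg_1$ or with $\beta\hg_2$, then $\tau_c$ fixes that multicurve. So $2d(\tau_c^k\beta)=\dim HF(\hg_1,\tau_c^k\beta\hg_2)$ is independent of $k$. Otherwise, combine Theorem \ref{thm:main}(3) with Lemma \ref{lem:twist}.

(3) A pseudo-Anosov map has no periodic nonperipheral closed curve. So for large $N$, the multicurves $\hg_1$ and $\varphi^N\beta\hg_2$ have no curve in common, and
\[
2d(\varphi^N\beta)=i(\hg_1,\varphi^N\beta\hg_2).
\]
Regard $\mu:=\beta\hg_2$ as a geodesic current. We use two facts about currents on a compact hyperbolic surface. First, the intersection number is continuous \cite{Bon}. Second, $\varphi^N\mu$ converges projectively to $\Lambda_+$ unless $\mu$ is a combination of $\Lambda_-$ and boundary curves \cite{Uy}.

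Since $i(\varphi^N\mu,\Lambda_-)=\lambda^Ni(\mu,\Lambda_-)$, these facts give
\[
\lambda^{-N}\varphi^N\mu\longrightarrow\frac{i(\mu,\Lambda_-)}{i(\Lambda_+,\Lambda_-)}\,\Lambda_+ .
\]
Intersecting with $\hg_1$ yields the formula. The limit is positive because every nonperipheral closed geodesic crosses both $\Lambda_+$ and $\Lambda_-$.
\end{proof}

Thus any link of wrapping number $w\geq1$ for which Conjecture \ref{conj} is known lies in a family, indexed by $\Braid_{w+2}$, on which the vanishing of $\SKh(\,\cdot\,;w)$ is determined completely by two subsurfaces.

\begin{remark}
The Kauffman bracket behaves quite differently. The coefficient of $w$ nontrivial circles in the bracket of $L_\beta$ depends on $\beta$ only through its exponent sum and its reduced Burau matrix (cf.\ \cite[Sec.~2.2]{Ren}). For $n\geq5$, the kernel of the Burau representation is nontrivial \cite{Big}. It lies in the commutator subgroup and, being normal and noncentral, contains a pseudo-Anosov braid $\varphi$ \cite{Long}. Along the family $L_{\varphi^N\beta}$ this coefficient is constant, while under the hypothesis of Theorem \ref{thm:wrap} the homology grows exponentially.
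\end{remark}

Finally, Theorem \ref{thm:main} converts Conjecture \ref{conj} for $w\geq1$ into an equivalent statement about curves: \emph{if $\hg(T_1)$ and $\hg(T_2)$ can be made disjoint, then the closure of $T_1^*T_2$ meets some meridional disk in fewer than $n-2$ points.} The converse of this statement follows from Theorem \ref{thm:main}. The statement itself remains open.

\begin{thebibliography}{99}

\bibitem{APS} M. Asaeda, J. Przytycki, A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004).

\bibitem{AGW} D. Auroux, J. E. Grigsby, S. Wehrli, \emph{Sutured Khovanov homology, Hochschild homology, and the Ozsv\'ath--Szab\'o spectral sequence}, arXiv:1303.1986.

\bibitem{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem{BPW} A. Beliakova, K. Putyra, S. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. 215 (2019).

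\bibitem{Big} S. Bigelow, \emph{The Burau representation is not faithful for $n=5$}, Geom. Topol. 3 (1999).

\bibitem{Bon} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988).

\bibitem{BD} I. Burban, Y. Drozd, \emph{Derived categories of nodal algebras}, J. Algebra 272 (2004).

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GW} J. E. Grigsby, S. Wehrli, \emph{Khovanov homology, sutured Floer homology and annular links}, Algebr. Geom. Topol. 10 (2010).

\bibitem{HKK} F. Haiden, L. Katzarkov, M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem{HP} J. Hoste, J. Przytycki, \emph{The $(2,\infty)$-skein module of Whitehead manifolds}, J. Knot Theory Ramifications 4 (1995).

\bibitem{Kh} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

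\bibitem{KS} M. Khovanov, P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).

\bibitem{KWZ} A. Kotelskiy, L. Watson, C. Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem{Long} D. Long, \emph{A note on the normal subgroups of mapping class groups}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem{Man} A. Manion, \emph{Khovanov--Seidel quiver algebras and Ozsv\'ath--Szab\'o's bordered theory}, J. Algebra 488 (2017).

\bibitem{Mar} G. Martin, \emph{Annular Khovanov homology and meridional disks}, J. Knot Theory Ramifications 32 (2023).

\bibitem{Ren} Q. Ren, \emph{A counterexample to the wrapping number conjecture}, arXiv:2609.11084.

\bibitem{Rob} L. Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. 17 (2013).

\bibitem{Uy} C. Uyanik, \emph{Generalized north-south dynamics on the space of geodesic currents}, Geom. Dedicata 177 (2015).

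\bibitem{XZ} Y. Xie, B. Zhang, \emph{Instanton Floer homology for sutured manifolds with tangles}, arXiv:1907.00547.

\end{thebibliography}

\end{document}
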